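\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Diff}{\operatorname{Diff}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Terminal del Pezzo fibrations of degree eight and nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-multiple fiber of a three dimensional Mori fiber space whose general fiber is a plane or a quadric is a normal surface with quotient singularities. Nothing is assumed about the singularities of the fiber or the index of the threefold. In particular, in degree nine the non-multiple fibers are exactly the partial smoothings of the weighted projective planes given by the Markov equation. The statement is false in degree six.
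\end{abstract}

\maketitle

\section{Introduction}

The minimal model program takes a uniruled threefold to a Mori fiber space with terminal singularities. A basic problem of explicit birational geometry is to describe these spaces near a fiber. When the base is a curve, the general fiber is a del Pezzo surface, and the problem is to find the possible special fibers and the singularities of the threefold along them.

Gorenstein threefolds were treated by Mori~\cite{Mo82}, Cutkosky~\cite{Cu88}, Fujita~\cite{Fj90} and Fukuoka~\cite{Fk18}. For arbitrary index the problem has been open even when the general fiber is $\PP^2$; see Prokhorov's survey~\cite[Section 5]{Pr21}. Mori and Prokhorov~\cite{MP09} bounded the multiplicity of a fiber and listed the numerical types of multiple fibers.

The known classification results for non-multiple fibers all start from a hypothesis on the singularities of the fiber. Manetti~\cite{Ma91} and Hacking and Prokhorov~\cite{HP10} assume quotient singularities. Hacking~\cite{Ha04} and Prokhorov~\cite{Pr17} allow semi-log-canonical and log canonical ones. Canedo and Urz\'ua~\cite{CU26} treat normal degenerations of $\PP^2$ with rational singularities, assuming a conjecture of Wahl, and find some that are not log canonical. The minimal model program supplies none of these hypotheses. It controls the singularities of the threefold, and a fiber need not even be normal.

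In this paper we show that in degrees $8$ and $9$ no such hypothesis is needed: \emph{every non-multiple fiber is normal and has only quotient singularities} (Theorem~\ref{main}). The threefold is therefore a $\QQ$-Gorenstein smoothing of a surface with $T$-singularities, and the results of~\cite{KSB88} and~\cite{HP10} apply to it. The range of degrees is optimal. There are no Mori fiber spaces of degree $7$, and in degree $6$ a smooth threefold can have a reduced non-normal fiber~\cite[Theorem F]{Fk18}. The statement also fails for multiple fibers, which we do not classify here.

The method is as follows. Let $F\subset X$ be the fiber, and write $-K_X\sim 3H$ or $-K_X\sim 2H$. The sections of $H$ give a second model $X_0$, which is a family of planes or quadrics, as in Corti's theory of standard models~\cite{Co96}. If $X\neq X_0$, a Noether--Fano inequality shows that the center of $F$ on $X_0$ is a conic or a twisted cubic $\Gamma$. A count of intersections then produces an anticanonical divisor for which $F$ is crepant. This divisor cuts the special fiber of $X_0$ in $\Gamma$ and a line $L$.

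There are two cases. If $L$ can be chosen not tangent to $\Gamma$, we obtain a log canonical pair on $X_0$ and carry it to $X$. The divisibility of $K_X$ then excludes all log canonical centers of $(X,F)$ other than $F$. This is Theorem~\ref{secant}. If $L$ is always tangent, we write down the equations of $X_0$ and of the anticanonical divisor and show that $X$ is not terminal. This is Theorem~\ref{tangent}. The resulting classification is given in Corollaries~\ref{nine} and~\ref{eight}.

\section{Terminology and notation.}

We work over $\CC$ and follow~\cite{KM98} for singularities of pairs. The discrepancy of a divisorial valuation $w$ over $Y$ is denoted by $a(w,Y)$.

\begin{definition}
A del Pezzo fibration is a projective morphism $f\colon X\to Z$ with connected fibers from a terminal threefold onto a smooth curve, such that $-K_X$ is $f$-ample. Its degree is the degree of the general fiber. It is a Mori fiber space if moreover $X$ is $\QQ$-factorial and $\rho(X/Z)=1$.
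\end{definition}

All fibers of a Mori fiber space over a curve are irreducible. Its general fiber has no monodromy invariant $(-1)$-curve, so it is $\PP^2$ or $\PP^1\times\PP^1$ as soon as the degree is at least $7$.

From now on $f$ is a del Pezzo fibration with general fiber $\PP^2$ or $\PP^1\times\PP^1$, and $F=f^*(o)$ is a reduced and irreducible fiber. We do not assume that $X$ is $\QQ$-factorial, so we may replace $Z$ by an affine \'etale neighborhood of $o$ whenever we wish. Let $\OO$ be the local ring of $Z$ at $o$, let $t$ be a uniformizer and $K$ the fraction field. We use the following constants.
\[
\begin{array}{c|cccc}
\text{general fiber} & d & \iota & e=d/\iota & N\\ \hline
\PP^2 & 9&3&3&2\\
\PP^1\times\PP^1 & 8&2&4&3
\end{array}
\]
By Tsen's theorem the generic fiber $X_K$ is $\PP^2_K$ or a quadric in $\PP^3_K$. Let $H$ be the closure in $X$ of a hyperplane section. As $F$ is a principal prime divisor, $-K_X\sim\iota H$ after shrinking $Z$. Hence $H$ is an ample $\QQ$-Cartier Weil divisor, and $H^2\cdot F=e/\iota$.

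A \emph{form} of degree $n$ is an element of $H^0(X_K,nH)$. We write $v$ for the order of vanishing along $F$, both for functions and for forms. Thus $v(t)=1$, and near $F$ the sections of $nH$ are the forms of degree $n$ with $v\geq 0$.

We will use the following standard results.
\begin{enumerate}
\item[(a)] A terminal threefold is Cohen--Macaulay with isolated singularities. At a Gorenstein point every $\QQ$-Cartier Weil divisor is Cartier~\cite[Lemma 5.1]{Ka88}. In particular, if $S\in|-K_X|$, then $H$ is Cartier on $X\setminus S$.
\item[(b)] Let $F_0$ be a normal Cartier divisor on a normal Gorenstein variety $X_0$, and $S_0$ an effective Cartier divisor not containing $F_0$. If $(F_0,S_0|_{F_0})$ is log canonical, then so is $(X_0,S_0+F_0)$ near $F_0$~\cite{Kk07}.
\item[(c)] Let $(\Sigma,C)$ be a projective plt surface pair with $C$ reduced. Then $C$ is smooth. The analytic local class group of $\Sigma$ at $p\in C$ is cyclic of some order $n_p$, and $\Diff_C(0)=\sum(1-1/n_p)p$. If $-(K_\Sigma+C)$ is ample, then $C$ is connected~\cite[16.6, 17.4]{Ko92}.
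\end{enumerate}

\begin{definition}
A smooth chart is a variety $Y$, smooth over $Z$ but not necessarily proper, with the following properties:
\begin{enumerate}
\item its generic fiber is an open subset of $X_K$;
\item its fiber $F_Y$ over $o$ is irreducible;
\item $v$ has a center on $Y$, and this center is not $F_Y$.
\end{enumerate}
\end{definition}

The next lemma is a local version of the Noether--Fano method; compare~\cite{Pu13}.

\begin{lemma}\label{NF}
Let $Y$ be a smooth chart. Let $nD$ be a general member of a very ample system $|-nK_X|$ with $n\geq2$, and let $D_Y$ be the birational transform of $D$ on $Y$.
\begin{enumerate}
\item $v(D_Y)>a(v,Y)$.
\item Let $T$ be the closure in $Y$ of an anticanonical curve of $X_K$, and let $P_i$ be distinct isolated points of $D_Y\cap T\cap F_Y$. Then $\sum_i(D_Y\cdot T\cdot F_Y)_{P_i}\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $F_Y$ is exceptional over $X$, so its discrepancy $\alpha$ is positive. Let $\omega$ be a rational $n$-canonical form with divisor $-nD$ on $X$. Since $D$ does not contain the center of $F_Y$, the divisor of $\omega$ on $Y$ near $F_Y$ is $-nD_Y+n\alpha F_Y$. Computing the order of $\omega$ along $F$ gives
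\[
0=a(v,Y)-v(D_Y)+\alpha ,
\]
which proves (1).

Near $P_i$ the scheme $nD_Y\cap T$ is a complete intersection curve, flat over $Z$. Hence the sum in (2) is at most the intersection number of $D$ and $T$ on $X_K$. These curves have no common component there, because the first is irreducible and $n\geq2$. Their intersection number is $d$.
\end{proof}

\section{Singularities of the special fiber.}

\begin{theorem}\label{main}
Let $f\colon X\to Z$ be a del Pezzo fibration with general fiber $\PP^2$ or $\PP^1\times\PP^1$. Then every reduced and irreducible fiber of $f$ is normal and has only quotient singularities. In particular, this holds for every non-multiple fiber of a Mori fiber space of degree $8$ or $9$.
\end{theorem}

The proof is completed in section 5. The following examples show that the hypotheses are needed.

\medskip
\textbf{Example 1.} Let $g$ be a general cubic form, and consider
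\[
(g(x,y,z)=tw)\subset\PP(1,1,1,3)\times\Aff^1 .
\]
The general fiber is $\PP^2$ and the special fiber is an elliptic cone. The only singularity of the threefold is the canonical point $\frac13(1,1,1)$. So terminal cannot be replaced by canonical.

\medskip
\textbf{Example 2.} Let $X$ be the quotient of
\[
(x^2-y^2=\tau w)\subset\PP(1,1,1,2)\times\Aff^1
\]
by the involution which changes the signs of $y$, $w$ and $\tau$. There are two fixed points, $(0:0:1:0)$ and $(0:0:0:1)$ over $\tau=0$. They give a terminal point of type $cA/2$ and a point $\frac14(1,3,1)$, and $X$ is smooth elsewhere. With $t=\tau^2$, the threefold $X$ is a Mori fiber space of degree $9$. The involution exchanges the two components of $\tau=0$. Hence the fiber $t=0$ is double, and its reduction is not normal.

\medskip
We now construct the second model. Choose a basis $x_0,\dots,x_N$ of the $\OO$-module of linear forms with $v\geq0$. Let $X_0$ be the closure of $X_K$ in the corresponding $\PP^N\times Z$, let $F_0$ be its fiber over $o$, and let $\Gamma\subset F_0$ be the center of $v$. A form is \emph{primitive} if it is a polynomial in the $x_i$ over $\OO$ whose restriction to $F_0$ is nonzero.

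By the choice of the basis, every primitive linear form has $v=0$. Therefore $\Gamma$ lies in no hyperplane. It follows that $F_0$ is a plane or a normal quadric, and that $\Gamma$ is not a point.

If $\Gamma=F_0$, then $X$ and $X_0$ are the Proj of the same graded ring near $o$, and Theorem~\ref{main} holds. \emph{Until the end of its proof we assume that $\Gamma$ is a curve.} Put $k=a(v,X_0)\geq1$.

\begin{proposition}\label{elephant}
\begin{enumerate}
\item If $d=9$, then $\Gamma$ is a smooth conic. If $d=8$, then $F_0$ is a quadric cone and $\Gamma$ is a twisted cubic.
\item There is a primitive form $G$ of degree $\iota$ with $v(G)\geq k$.
\item Every such $G$ has $v(G)=k$ and cuts out $\Gamma+L$ on $F_0$, where $L$ is a line. At the generic point of $\Gamma$, the valuation $v$ is monomial in the parameters $(t,G)$, with weights $(1,k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
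Let $Y_0$ be a small neighborhood in $X_0$ of the generic point of $\Gamma_0=\Gamma$. Blow up the center of $v$ repeatedly, always shrinking to a neighborhood of the generic point of the new center. We get varieties $Y_i$, exceptional divisors $F_i$, and centers $\Gamma_i\subset F_i$ which dominate $\Gamma$. After finitely many steps the center is a divisor~\cite[Lemma 2.45]{KM98}.

Since $v(t)=1$, the function $t$ has multiplicity one along each $\Gamma_i$. So we may assume that $Y_i$ is smooth over $Z$ with special fiber $F_i$. Each blow up raises the discrepancy by one. Thus there are exactly $k$ steps, and $Y_{k-1}$ is a smooth chart.

For an effective $\QQ$-divisor $T$ on $X_K$, let $m_i(T)$ be the multiplicity along $\Gamma_i$ of its closure $T_{Y_i}$. Then
\begin{equation}\label{mult}
m_0(T)\geq\dots\geq m_{k-1}(T),\qquad v(T_{Y_0})=m_0(T)+\dots+m_{k-1}(T).
\end{equation}
Take $D$ as in Lemma~\ref{NF} for $Y_{k-1}$. Then $m_{k-1}(D)>1$, and so $m_0(D)>1$. Restricting to $F_0$, we see that $-K_{F_0}-m\Gamma$ is $\QQ$-linearly equivalent to an effective divisor for some $m>1$.

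On a plane this gives $\deg\Gamma\leq2$, and on a cone it gives $\deg\Gamma\leq3$. On a smooth quadric it gives bidegree at most $(1,1)$. Since $\Gamma$ lies in no hyperplane, (1) follows.

Choose $d$ general points $P_i\in\Gamma_{k-1}$ and, after an \'etale base change, sections of $Y_{k-1}\to Z$ through them. As $h^0(-K_{X_K})=d+1$, some anticanonical curve $T$ on $X_K$ passes through the corresponding $d$ points of $X_K$. Its closure contains the $P_i$.

Suppose that this closure does not contain $\Gamma_{k-1}$. Near $P_i$ the intersection of $D_{Y_{k-1}}$ with $F_{k-1}$ is supported on $\Gamma_{k-1}$. So Lemma~\ref{NF}(2) applies and gives $d\,m_{k-1}(D)\leq d$, a contradiction. Hence $m_{k-1}(T)\geq1$. By~\eqref{mult}, a primitive equation $G$ of $T$ satisfies $v(G)\geq k$. This proves (2).

Any $G$ as in (2) vanishes on $\Gamma$, and for degree reasons its divisor on $F_0$ is $\Gamma$ plus a line. Hence $t,G$ are regular parameters at the generic point of $\Gamma$. By induction, $\Gamma_i$ is given by $t=G/t^i=0$ for $i<k$. This proves (3).
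\end{proof}

For such a form $G$, let $S_0\subset X_0$ and $S\subset X$ be the closures of the curve $G=0$. The divisor $S$ is the zero divisor of the section $G/t^k$ of $\iota H$, so $S\in|-K_X|$.

\begin{definition}
The fibration is of secant type if, over some \'etale neighborhood of $o$, the form $G$ can be chosen so that $L$ is not a tangent line of $\Gamma$. Otherwise it is of tangent type.
\end{definition}

\section{Fibrations of secant type.}

\textbf{Example 3.} Let $X=(x_0x_2-x_1^2=t^kw)\subset\PP(1,1,1,2)\times\Aff^1$. Here $F=\PP(1,1,4)$, the curve $\Gamma$ is the conic $x_0x_2=x_1^2$, and $L$ can be any line. So $X$ is of secant type.

\begin{theorem}\label{secant}
If the fibration is of secant type, then $F$ is normal and log terminal.
\end{theorem}

We first check log canonicity on a simple surface and transport it along a crepant map. Tziolas~\cite[Lemma 3.1]{Tz05} uses this argument for hyperplane sections of divisorial contractions.

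\begin{lemma}\label{lc}
If $L$ is not tangent to $\Gamma$, then $(X,S+F)$ is log canonical.
\end{lemma}

\begin{proof}
In the plane, $\Gamma+L$ is a nodal curve. Write the cone as $\PP(1,1,2)$ with coordinates $s_0,s_1,y$, in such a way that $\Gamma=(s_0y=s_1^3)$. The ruling $s_0=0$ is the tangent line of $\Gamma$ at the vertex. Every other ruling is transversal to $\Gamma$, both in the smooth locus and in the double cover $\CC^2$ of a neighborhood of the vertex. So $(F_0,\Gamma+L)$ is log canonical in both cases. By (b), $(X_0,S_0+F_0)$ is log canonical after shrinking $Z$.

Let $\omega$ be a rational $3$-form with divisor $-S_0-F_0$ on $X_0$. Its order along $F$ is $k-v(G)-v(t)=-1$. Hence its divisor on $X$ is $-S-F$, and the two pairs have the same discrepancies.
\end{proof}

In particular $(X,F)$ is log canonical, and none of its log canonical centers lies in $S$.

\begin{lemma}\label{nopoint}
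No point is a log canonical center of $(X,F)$.
\end{lemma}

\begin{proof}
Suppose that the point $Q$ is one. Then $Q\notin S$, so $H$ is Cartier at $Q$ by (a). Let $M$ be a general member through $Q$ of a very ample system $|nH|$. Put
\[
\Delta=(1-\eta)F+\epsilon M,\qquad 0<\eta\ll\epsilon<1/n .
\]
The pair $(X,\Delta)$ is klt away from $Q$ and is not klt at $Q$. Moreover
\[
-H-K_X-\Delta\sim_\QQ(\iota-1-\epsilon n)H
\]
is ample. Take a log resolution $g\colon X'\to X$ and set
\[
\mathcal J=g_*\OO_{X'}\bigl(K_{X'}+\lceil g^*(-H-K_X-\Delta)\rceil\bigr)\subset\OO_X(-H).
\]
The inclusion is an equality where the pair is klt. Near $Q$, the sheaf $\mathcal J$ is the multiplier ideal of $\Delta$ twisted by $-H$. So the quotient is nonzero and supported at $Q$. But $H^0(X,\OO_X(-H))=0$, and $H^1(X,\mathcal J)=0$ by Kawamata--Viehweg vanishing. This is a contradiction.
\end{proof}

It remains to exclude a double curve. For degenerations of the plane, compare Hacking's discussion of surfaces of type $\mathrm B^*$ in~\cite{Ha04}.

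\begin{proof}[Proof of Theorem~\ref{secant}]
Let $\pi\colon\overline F\to F$ be the normalization and $C\subset\overline F$ the conductor divisor. Since $X$ has isolated singularities,
\[
K_{\overline F}+C=\pi^*(K_X+F).
\]
The pair $(\overline F,C)$ is log canonical. By adjunction on a log resolution, each of its log canonical centers maps onto a log canonical center of $(X,F)$. So it is plt by Lemma~\ref{nopoint}. If $C=0$, then $F$ is Cohen--Macaulay and regular in codimension one. Hence it is normal and we are done.

Suppose that $C\neq0$. By (c), $C$ is smooth and irreducible. The surface $F$ has two transversal branches at a general point of $\pi(C)$. Thus $C$ is a double cover of the normalization $W$ of $\pi(C)$. Let $\sigma$ be the covering involution.

Take the residue of the form $\omega$ of Lemma~\ref{lc} along $F$ and then along $C$. We get a $1$-form $\omega_C$ with divisor
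\[
-\Diff_C(0)-\pi^*S|_C .
\]
The residues on the two branches have opposite signs, so $\sigma^*\omega_C=-\omega_C$.

The form $\omega_C$ has no zeros. Its poles are simple by Lemma~\ref{lc}, and it has a pole because $S$ is ample. Therefore $C\cong\PP^1$ and there are exactly two poles $p_1,p_2$. An automorphism fixing both of them would preserve $\omega_C$, so $\sigma$ exchanges them. By (c),
\[
\pi^*S|_C=\frac1{n_{p_1}}p_1+\frac1{n_{p_2}}p_2 .
\]
This divisor is pulled back from $W$. Hence $n_{p_1}=n_{p_2}=n$ and $S|_W=\frac1np$, where $p$ is the image of $p_1$. Consequently
\[
H\cdot W=\frac1{\iota n}.
\]

Now choose a Weil divisor $H'\sim H$ whose support does not contain $\pi(C)$. By (a), the $\QQ$-divisor $H'|_W$ is integral away from $p$. The cover $C\to W$ is unramified over $p$, so the coefficient at $p$ equals that of $\pi^*H'|_C$ at $p_1$. This lies in $\frac1n\ZZ$, since $\pi^*H'$ is an integral Weil divisor. Thus $H\cdot W\in\frac1n\ZZ$, which contradicts $\iota\geq2$.
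\end{proof}

\section{Fibrations of tangent type.}

\begin{theorem}\label{tangent}
There are no fibrations of tangent type.
\end{theorem}

Throughout this section we assume that the fibration is of tangent type. We will find a smooth chart which violates Lemma~\ref{NF}.

\subsection{Equations}

We write forms in the affine coordinates $u=x_1/x_0$, $z=x_2/x_0$ and, for $d=8$, $y=x_3/x_0$. Consider the quadratic forms
\[
q=q_1=z-u^2,\qquad q_2=y-uz,\qquad q_3=uy-z^2=uq_2-zq_1 .
\]

\begin{lemma}\label{normalform}
After an \'etale base change, we can choose the basis $x_i$ and the form $G$ so that $\Gamma$ is the curve $(1:u:\dots:u^N)$ and the following holds. There are $\lambda,\nu,\beta,\gamma\in t\OO$ such that, with $A=1+\lambda u+\nu z$,
\begin{align}
d=9:&\qquad G=qA+z^2(\beta u+\gamma z),\label{nf9}\\
d=8:&\qquad G=q_2+\lambda q_3+\beta y^2,\qquad X_0=(q_1=\nu q_3+\gamma y^2).\label{nf8}
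\end{align}
\end{lemma}

\begin{proof}
Put $\Gamma$ in the stated form, with $L$ tangent to it at $u=\infty$. For $d=9$ we then have $G\equiv x_0q$ modulo $t$, up to a unit. For $d=8$ the vertex of $F_0$ lies on both $\Gamma$ and $L$, so it is the point $u=\infty$. Hence $F_0=(q_1=0)$, and we may take $G\equiv q_2$.

For $g\in GL_{N+1}$, restrict the $N-1$ equations of $S_0$ to the curve $g\Gamma$, and require the resulting polynomials to be divisible by $u^{N+3}$. These conditions hold at $t=0$, $g=1$. The equations trivialize the normal bundle $\mathcal N\cong\OO_{\PP^1}(N+2)^{\oplus(N-1)}$ of $\Gamma\subset\PP^N$ near $u=0$. The differential of the conditions with respect to $g$ is the composite
\[
\mathfrak{gl}_{N+1}\longrightarrow H^0(\mathcal N)\longrightarrow\mathcal N_0/u^{N+3}\mathcal N_0 ,
\]
where $\mathcal N_0$ is the stalk at $u=0$. Both maps are surjective. By Hensel's lemma there is a solution $g\equiv1$ modulo $t$, and we use it to change the basis. For $d=9$ this gives~\eqref{nf9}, after multiplying $G$ by a unit.

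For $d=8$ both equations now lie in the span of $q_1,q_2,q_3,y^2$. The projective transformation induced by $u\mapsto u/(1+\epsilon u)$ preserves this span and takes $q_1$ to $q_1+\epsilon q_2+\epsilon^2q_3$. By Hensel's lemma, a suitable $\epsilon\in t\OO$ removes $q_2$ from the equation of $X_0$. We then use that equation to remove $q_1$ from $G$, and multiply by units.
\end{proof}

Put
\[
b=\min(\ord\beta,\ord\gamma),\qquad c=\ord\nu,
\]
where for the moment the value $\infty$ is allowed.

\subsection{An affine plane in the fiber}

The line $L$ lies in $x_0=0$. Hence in the chart $x_0\neq0$ of $X_0$, the scheme $t=G=0$ is the affine line with coordinate $u$. The completion of the chart along this line is $\CC[u][[t,G]]$. Substituting
\[
G=t^k\xi ,
\]
we expand every form as a Laurent series in $t$ with coefficients in $\CC[u,\xi]$. By Proposition~\ref{elephant}(3), $v$ is the order of this series. All congruences below refer to these expansions.

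The \emph{residue} of a form with $v\geq0$ is the constant term of its expansion. Let $V_n\subset\CC[u,\xi]$ be the space of residues of such forms of degree $n$. The residues of $z$ and $y$ are $u^2$ and $u^3$. Also $1,u\in V_1$ and $\xi\in V_\iota$.

Since $H$ is ample, the open set $x_0\neq0$ of $F$ is affine, and its coordinate ring is $\bigcup_nV_n=\CC[u,\xi]$. So this open set is an affine plane, and $S$ meets it in the line $\xi=0$.

Give $u$ weight $1$ and $\xi$ weight $d$. The weight of a polynomial is the largest weight of its monomials.

\begin{lemma}\label{weight}
For $n\geq1$, no element of $V_n$ of weight $en$ contains the monomial $u^{en}$.
\end{lemma}

\begin{proof}
Let $\ell\subset F$ be the closure of a general line $u=\mathrm{const}$. It meets $S$ transversally at one point of the affine plane. Suppose that it does not meet $S$ elsewhere. Since $X$ is smooth along the affine plane, (a) shows that $H$ is Cartier along $\ell$. This is impossible, because $\iota H\cdot\ell=S\cdot\ell=1$. Therefore $H\cdot\ell>1/\iota$.

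Let $\sum h_BB$ be the pullback of the divisor $x_0=0$ to the normalization of $F$. Then $\sum h_B\,H\cdot B=H^2\cdot F=e/\iota$. Write $\delta_B=-\ord_B$, so that $\delta_B\leq nh_B$ on $V_n$. The curve $\ell$ is linearly equivalent to $\sum\max(\delta_B(u),0)B$. As $H\cdot\ell>1/\iota$, there is a $B$ with
\[
\delta_B(u)>h_B/e .
\]

For this $B$ we have $\delta_B(\xi)\leq\iota h_B<d\,\delta_B(u)$. So $u^{en}$ has a pole along $B$ of strictly higher order than any other monomial of weight at most $en$. A polynomial of weight $en$ containing $u^{en}$ therefore has $\delta_B=en\,\delta_B(u)>nh_B$, and cannot lie in $V_n$.
\end{proof}

\begin{corollary}\label{three}
Suppose that there are forms $p_1,p_2,p_3$ of degrees $1,2,3$ such that
\[
p_1\equiv u^{e-1},\qquad Ap_n\equiv u^{en-1}+tr_n\quad(n=2,3)\pmod{t^2},
\]
where $r_n\in\CC[u,\xi]$ has weight at most $en+1$ and does not contain $u^{en+1}$. Then $c\geq2$.
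\end{corollary}

\begin{proof}
Modulo $t^2$ we have
\[
A^2(p_1p_3-p_2^2)\equiv\nu u^{4e}+\lambda u^{4e-1}+t\,(u^{e-1}r_3-2u^{2e-1}r_2).
\]
If $c=1$, the residue of $(p_1p_3-p_2^2)/t$ contradicts Lemma~\ref{weight} for $n=4$.
\end{proof}

\subsection{The orders of the coefficients}

\begin{proposition}\label{orders}
We have $\ord\gamma>\ord\beta=b$, $3\leq b<k$ and $c\geq2$. If $d=9$, we may moreover assume that $\gamma=0$, and then $b+c<k$.
\end{proposition}

\begin{proof}
\textbf{Case 1.} Suppose that $d=9$. The cubic $x_1q$ cuts out $\Gamma$ and a secant line on $F_0$. Since the fibration is of tangent type, $v(q)<k$. From
\[
Aq=G-z^2(\beta u+\gamma z)
\]
we get $b<k$. The residue of $q/t^b$ is a combination of $u^5$ and $u^6$, in which $u^6$ occurs if $\ord\gamma=b$. By Lemma~\ref{weight} for $n=2$, we have $\ord\gamma>\ord\beta=b$.

Make the substitution
\[
(x_0,x_1,x_2)\mapsto(x_0+2\epsilon x_1+\epsilon^2x_2,\;x_1+\epsilon x_2,\;x_2),\qquad\epsilon=-\gamma/\beta\in t\OO .
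\]
It preserves $q$, $\beta$ and the shape of~\eqref{nf9}, and it makes $\gamma=0$. In the new coordinates put
\[
p_2=-q/\beta,\qquad G'=q(u+\lambda z)+\beta z^3 .
\]
Then $Ap_2=uz^2-G/\beta$, so the residue of $p_2$ is $u^5$. Direct multiplication gives
\begin{equation}\label{id9}
uG'=zG-q(q+\nu z^2)=zG+\beta\nu z^2p_2-\beta^2p_2^2 .
\end{equation}
The cubic $G'$ restricts to $x_1q$ on $F_0$, so $v(G')<k$. Hence $\min(b+c,2b)<k$.

If $b\leq c$, the residue of $G'/\beta^2$ is $-u^9$ plus a constant multiple of $u^8$. This contradicts Lemma~\ref{weight}. Thus $c<b$ and $b+c<k$.

Suppose that $c=1$. Then $b\geq2$ and $k\geq b+2$. Put $p_1=z$ and $p_3=G'/(\beta\nu)$. Modulo $t^2$,
\[
p_1\equiv u^2,\qquad Ap_2\equiv u^5,\qquad Ap_3\equiv u^8-\frac\beta\nu u^9+\frac{t^k}{\beta\nu}u\xi .
\]
This contradicts Corollary~\ref{three}. Hence $2\leq c<b$.

\medskip
\textbf{Case 2.} Suppose that $d=8$. Substituting~\eqref{nf8} in $q_3=uq_2-zq_1$ gives
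\begin{equation}\label{id8}
Aq_3=uG-y^2(\beta u+\gamma z).
\end{equation}
The quadric $G'=q_3$ cuts out on $F_0$ the curve $\Gamma$ and the ruling $x_1=x_2=0$, which is not a tangent line. So $v(q_3)<k$, and hence $b<k$. The residue of $q_3/t^b$ is a combination of $u^7$ and $u^8$. As before, Lemma~\ref{weight} gives $\ord\gamma>\ord\beta=b$. By~\eqref{nf8}, we also have $v(q_1),v(q_2)\geq b$.

Put
\[
\theta=\gamma/\beta,\qquad\kappa=\lambda-\theta,\qquad\rho=\nu-\kappa\theta .
\]
These lie in $t\OO$, and $\rho\equiv\nu$ modulo $t^2$. Define a quadratic form and a cubic form by
\[
p_2=-q_3/\beta,\qquad\Phi=y^3-(z+\kappa y)p_2-yG/\beta .
\]
By~\eqref{id8}, $Ap_2=y^2(u+\theta z)-uG/\beta$. Therefore
\[
A\Phi=y^2(q_2+\theta q_3+\rho zy)-(q_2+\theta uy+\nu zy)\,G/\beta .
\]
Now $q_2+\theta q_3=G-\kappa q_3-\beta y^2$. The terms $G$, $\kappa q_3$ and $q_2G/\beta$ have order at least $b+1$. Hence
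\begin{equation}\label{Phi}
A\Phi\equiv\rho zy^3-\beta y^4-(\theta u+\nu z)\,y\,\frac{t^k}{\beta}\,\xi\pmod{t^{b+1}} .
\end{equation}

If $b=1$, the residue of $\Phi/t$ is a combination of $u^{11}$ and $u^{12}$. If $b=2$ and $c\geq2$, the residue of $\Phi/t^2$ is a combination of $u^{11}$, $u^{12}$ and $u^4\xi$. In both cases $u^{12}$ occurs, and this contradicts Lemma~\ref{weight} for $n=3$.

Suppose that $b\geq2$ and $c=1$. Put $p_1=y$ and $p_3=\Phi/\rho$. Modulo $t^2$ we have $z\equiv u^2$ and $p_1\equiv u^3$, and by~\eqref{Phi}
\begin{align*}
Ap_2&\equiv u^7+\theta u^8-\frac{t^k}\beta u\xi,\\
Ap_3&\equiv u^{11}-\frac\beta\rho u^{12}-\frac{t^k}\beta\Bigl(\frac\theta\rho u^4+\frac\nu\rho u^5\Bigr)\xi .
\end{align*}
This contradicts Corollary~\ref{three}. The only remaining possibility is $b\geq3$ and $c\geq2$.
\end{proof}

\subsection{Construction of the chart}

\begin{proof}[Proof of Theorem~\ref{tangent}]
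We keep the form $G'$ of degree $\iota$ from the previous proof. Let $\widetilde X$ be the model of $X_K$ defined by the basis $t^ix_i$. Its affine coordinates are
\[
\tilde u=tu,\qquad\tilde z=t^2z,\qquad\tilde y=t^3y .
\]
The model $\widetilde X$ and the form $\widetilde G=t^NG$ are again given by~\eqref{nf9} or~\eqref{nf8}, now with the coefficients
\[
\tilde\lambda=\lambda/t,\qquad\tilde\nu=\nu/t^2,\qquad\tilde\beta=\beta/t^3,\qquad\tilde\gamma=\gamma/t^4 .
\]
These lie in $\OO$ by Proposition~\ref{orders}. Hence $\widetilde X$ is smooth over $Z$ at the origin of its special fiber, and $t,\tilde u,\widetilde G$ are local coordinates there.

The valuation $v$ is centered at this point. The residues of $\tilde u/t$ and $\widetilde G/t^{k+N}$ are $u$ and $\xi$, which are algebraically independent. So $v$ is monomial in these coordinates, with weights $(1,1,k+N)$. Put
\[
j=k+N-(d-1).
\]
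By Proposition~\ref{orders},
\begin{equation}\label{j}
\begin{aligned}
j&=k-6\geq b+c-5\geq0&&\text{if }d=9,\\
j&=k-4\geq b-3\geq0&&\text{if }d=8.
\end{aligned}
\end{equation}
Let $Y$ be obtained from a neighborhood of the origin by the substitution $\widetilde G=t^j\eta$, and shrink it around the point $P$ given by $t=\tilde u=\eta=0$. Then $Y$ is a smooth chart. The valuation $v$ is monomial in $(t,\tilde u,\eta)$ with weights $(1,1,d-1)$, so
\[
a(v,Y)=d .
\]

We bound $v(D_Y)$ with a pencil of anticanonical curves. The form $\widetilde G'=t^{N+1}G'$ is given by the same formula as $G'$ in the new coordinates and coefficients. In particular it is regular at the origin.

On the surface $\widetilde G=0$, with coordinates $t,\tilde u$, the equations give $\tilde z=\tilde u^2+O(\tilde u^3)$ and, for $d=8$, $\tilde y=\tilde u^3+O(\tilde u^4)$. The identities~\eqref{id9} and~\eqref{id8} hold in the new coordinates as well. They show that, in the completed local ring at the origin,
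\[
\widetilde G'=\tilde u^{d-1}\varphi(t,\tilde u)+\widetilde G\psi,\qquad
\varphi(t,0)=\begin{cases}\tilde\beta\tilde\nu&\text{if }d=9,\\-\tilde\beta&\text{if }d=8.\end{cases}
\]
Let $t^i$ be the highest power of $t$ dividing $\varphi$. By~\eqref{j}, $i\leq j$.

For $s\in\CC$ let $T_s\subset Y$ be the closure of the anticanonical curve $\widetilde G+st^{j-i}\widetilde G'=0$. For general $s$ its equation at $P$ is
\[
\eta\,(1+st^{j-i}\psi)+s\,\tilde u^{d-1}\varphi/t^i=0 .
\]
Thus $T_s\cap F_Y$ is a smooth germ with parameter $\tilde u$, on which $\eta$ vanishes to order at least $d-1$. These germs are pairwise distinct. Indeed, a common one would be $\eta=0$, whereas $\varphi/t^i$ is nonzero modulo $t$.

Take $D$ as in Lemma~\ref{NF} for $Y$. For general $s$ the germ $T_s\cap F_Y$ does not lie in $D_Y$. Every monomial in $t,\tilde u,\eta$ vanishes on this germ to order at least its value under $v$. Therefore, by Lemma~\ref{NF}(2),
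\[
v(D_Y)\leq(D_Y\cdot T_s\cdot F_Y)_P\leq d=a(v,Y).
\]
This contradicts Lemma~\ref{NF}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Gamma=F_0$, then $F$ is a plane or a normal quadric. Otherwise the fibration is of secant type by Theorem~\ref{tangent}, and $F$ is normal and log terminal by Theorem~\ref{secant}. Log terminal surface singularities are quotient singularities~\cite[Proposition 4.18]{KM98}.
\end{proof}

\section{Classification of the fibers.}

By Theorem~\ref{main}, $X$ is a $\QQ$-Gorenstein smoothing of a del Pezzo surface with quotient singularities. By~\cite[Proposition 3.10]{KSB88}, each singular point of $F$ is a $T$-singularity. That is, it is Du Val or of type $\frac1{sr^2}(1,sra-1)$ with $(a,r)=1$. In the second case the Milnor number $\mu$ of the smoothing is $s-1$. Noether's formula~\cite[Section 2]{HP10} reads
\begin{equation}\label{noether}
d+\rho(F)+\sum_{P\in F}\mu_P=10 .
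\end{equation}
The points with $\mu=0$ are the Wahl singularities $\frac1{r^2}(1,ra-1)$. By~\cite[Section 3]{KSB88}, the total space of a $\QQ$-Gorenstein smoothing of such a point is analytically
\begin{equation}\label{wahl}
(xy=z^r+t^m)\subset\CC^4/\ZZ_r(1,-1,a,0),\qquad m\geq1 .
\end{equation}

\subsection{The degree nine case.}

\begin{corollary}\label{nine}
A surface is a non-multiple fiber of a Mori fiber space with general fiber $\PP^2$ if and only if it is obtained from a weighted projective plane
\[
\PP(r_1^2,r_2^2,r_3^2),\qquad r_1^2+r_2^2+r_3^2=3r_1r_2r_3,
\]
by a $\QQ$-Gorenstein smoothing of some, possibly none, of its singular points.

Along such a fiber the threefold has at most three singular points. They are of the form~\eqref{wahl}, and their indices are pairwise coprime Markov numbers greater than one.
\end{corollary}

\begin{proof}
The surfaces in the statement are exactly the surfaces with quotient singularities that smooth to $\PP^2$~\cite[Corollary 1.2]{HP10}. By Theorem~\ref{main}, every non-multiple fiber is one of them. Their singular points are Wahl singularities with indices among the $r_i$, which are pairwise coprime. The threefold is smooth wherever the fiber is, so the last assertion follows.

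Conversely, each of these surfaces has a projective $\QQ$-Gorenstein smoothing to $\PP^2$~\cite{HP10}. The total space is terminal by~\cite[Corollary 3.6]{KSB88}. Over a small base curve its class group is generated by the ample $\QQ$-Cartier divisor $H$. Hence it is a Mori fiber space.
\end{proof}

For example, a point of index $3$ or $4$, a Gorenstein singular point, or a terminal point not of type $cA/r$, can occur on a Mori fiber space of degree $9$ only in a multiple fiber.

\subsection{The degree eight case.}

\begin{corollary}\label{eight}
Let $F$ be a non-multiple fiber of a Mori fiber space of degree $8$. Then $F$ is a normal del Pezzo surface, and one of the following holds.
\begin{enumerate}
\item $\rho(F)=1$, and $F$ is a $\QQ$-Gorenstein deformation of
\[
\PP(r_1^2,r_2^2,2r_3^2),\qquad r_1^2+r_2^2+2r_3^2=4r_1r_2r_3 .
\]
\item $\rho(F)=2$, the surface $F$ has only Wahl singularities, and all singular points of the threefold on $F$ are of the form~\eqref{wahl}.
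\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and~\eqref{noether}, $\rho(F)+\sum\mu_P=2$. If $\rho(F)=2$, all Milnor numbers vanish and we get (2). The $\QQ$-Gorenstein smoothable del Pezzo surfaces with quotient singularities and $\rho=1$ are listed in~\cite[Theorem 1.1]{HP10}. Those of degree $8$ are the surfaces in (1).
\end{proof}

\begin{thebibliography}{KSB88}

\bibitem[CU26]{CU26} M. Canedo, G. Urz\'ua, \emph{Degenerations of the complex projective plane with only rational singularities}, arXiv:2607.19348.

\bibitem[Co96]{Co96} A. Corti, \emph{Del Pezzo surfaces over Dedekind schemes}, Ann. of Math. 144 (1996).

\bibitem[Cu88]{Cu88} S. D. Cutkosky, \emph{Elementary contractions of Gorenstein threefolds}, Math. Ann. 280 (1988).

\bibitem[Fj90]{Fj90} T. Fujita, \emph{On del Pezzo fibrations over curves}, Osaka J. Math. 27 (1990).

\bibitem[Fk18]{Fk18} T. Fukuoka, \emph{Relative linear extensions of sextic del Pezzo fibrations}, arXiv:1803.01264.

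\bibitem[Ha04]{Ha04} P. Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004).

\bibitem[HP10]{HP10} P. Hacking, Yu. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010).

\bibitem[Kk07]{Kk07} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007).

\bibitem[Ka88]{Ka88} Y. Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988).

\bibitem[Ko92]{Ko92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KSB88]{KSB88} J. Koll\'ar, N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988).

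\bibitem[Ma91]{Ma91} M. Manetti, \emph{Normal degenerations of the complex projective plane}, J. Reine Angew. Math. 419 (1991).

\bibitem[Mo82]{Mo82} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982).

\bibitem[MP09]{MP09} S. Mori, Yu. Prokhorov, \emph{Multiple fibers of del Pezzo fibrations}, Proc. Steklov Inst. Math. 264 (2009).

\bibitem[Pr17]{Pr17} Yu. Prokhorov, \emph{Log canonical degenerations of del Pezzo surfaces in $\QQ$-Gorenstein families}, arXiv:1703.10229.

\bibitem[Pr21]{Pr21} Yu. Prokhorov, \emph{Effective results in the three-dimensional minimal model program}, arXiv:2108.13052.

\bibitem[Pu13]{Pu13} A. Pukhlikov, \emph{Birationally rigid varieties}, Amer. Math. Soc., 2013.

\bibitem[Tz05]{Tz05} N. Tziolas, \emph{Three dimensional divisorial extremal neighborhoods}, Math. Ann. 333 (2005).

\end{thebibliography}
\end{document}
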